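\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\title{\bf An exact tangent map for the high-dimensional\\ Replicator Model with Mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mean-field arguments have suggested that the punctuated evolution of the Replicator Model with Mutations is a form of one-dimensional intermittency. We derive such a reduction for the full stochastic model in the limit of infinitely many strategies, at fixed mutation and extinction parameters. For every payoff distribution that is unbounded above, every community collapses to a single strategy in a time with a uniform exponential tail. The macroscopic dynamics is then a Markov renewal process in one real variable. For two wide classes of symmetric distributions, quiescent epochs last $t$ steps with probability $t^{-1-\gamma+o(1)}$, and the regeneration times are distributed exactly as the re-injection times of a map $x\mapsto x+x^{1+1/\gamma+o(1)}$. No parameter is tuned. If $\alpha$ is the mutated fraction, then $\gamma=1+2\alpha^2/(1-\alpha)^2$ for Gaussian payoffs and $\gamma=1$ for exponential or stretched exponential tails. For power-law tails $\gamma<1$ solves an explicit equation. We deduce $1/f$-type spectra and locate the onset of non-stationarity. For uniform payoffs we prove an exponential cutoff, and an inverse-square law for the first epoch as $\alpha\to0$.
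\end{abstract}

\section{Introduction}

Systems with very many interacting components often evolve through long periods of stasis and short periods of upheaval. So does a one-dimensional map whose graph is tangent, or nearly tangent, to the identity \cite{PM,Man}. It is natural to ask whether the second behaviour can be derived from the first.

Diaz-Ruelas, Jensen, Piovani and Robledo \cite{DJPR17,DJPR16} proposed this connection for the Tangled Nature model and for the Replicator Model with Mutations \cite{PGJ,TY}. For the replicator model they averaged over mutations and replaced the payoff matrix by effective constants. This gives the two-strategy map of \cite{VRS}, which they iterated at parameters chosen close to a tangent bifurcation. They presented the identification as preliminary, and in \cite{DJPR16} they called for a more controlled reduction that includes re-injection.

Other work bears on parts of the question. Rikvold and Zia \cite{RZ} found lifetime densities close to $t^{-2}$, and $1/f$ noise, in simulations of a related individual-based model. Avrachenkov and Borkar \cite{AB} derived small-noise exit times for a replicator diffusion with a potential, which for matrix games means symmetric payoffs. Games in which each mutant brings a new random row and column were studied in finite populations by Huang \emph{et al.} \cite{HHHT}. Hart, Rinott and Weiss \cite{HRW} showed that the number of evolutionarily stable strategies of a random game depends on the payoff tail. We know of no earlier proof of a one-dimensional reduction, or of a lifetime exponent, for the model of \cite{DJPR17}.

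Here we obtain both. Section 2 proves that the model keeps returning to states described by one number. Section 3 computes the distribution of the epochs, and Section 4 gives the tangent map with its re-injection. Section 5 treats bounded payoffs. The reduced process resembles Bouchaud's trap model \cite{Bou}, except that successive traps are correlated. We control it by the standard drift method \cite{MT}, and we pass to a map by the construction of Gaspard and Wang \cite{GW}.

\section{The Replicator Model with Mutations}

\subsection*{Description of the model}

Fix a mutation probability $0<p<1$, an extinction threshold $\theta$ and a mutated fraction $\alpha$, with $0<\theta<\alpha<1/2$. The values in \cite{DJPR17} are $p=0.2$, $\theta=0.001$ and $\alpha=0.01$. The payoffs $J_{ij}$, including the diagonal ones, are independent with law $F$. We write $\bar F(u)=F((u,\infty))$.

A \emph{state} consists of the active strategies, their payoffs against one another, and frequencies $n_i\ge\theta$ with sum one. There are at most $K=\lfloor1/\theta\rfloor$ active strategies. The fitnesses are $h_i=\sum_jJ_{ij}n_j$, with mean $\bar h=\sum_in_ih_i$. A time step has three stages.
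\begin{enumerate}
\item Independently with probability $p$, each active strategy passes a fraction $\alpha$ of its frequency to a new strategy. All new payoffs are drawn independently from $F$.
\item Each frequency is multiplied by its \emph{weight} $w_i=1+h_i-\bar h$, evaluated after mutation. Negative results are set to zero and the frequencies are normalised.
\item Strategies with frequency below $\theta$ are removed and the rest are normalised. If all lie below $\theta$, a most frequent one is kept.
\end{enumerate}
These are the rules of \cite{DJPR17}, with two conventions that make them defined for all payoffs, in the limit where mutations never revisit a label. With $d$ labels, let $\pi_*$ be the largest probability that a mutation selects a given label. At most $Kt+1$ labels are used in $t$ steps from a single strategy. Revealing payoffs only when needed therefore couples the two models up to time $t$, except with probability $Kt(Kt+1)\pi_*$ at most. This tends to zero as $d$ and the width of the mutation kernel tend to infinity.

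\subsection*{Collapse of the degrees of freedom}

Call a state \emph{pure} if it has one strategy. It is then determined by its \emph{level} $u=J_{11}$. Below, $C$ and $c$ denote positive constants that may change from line to line.

\begin{theorem}\label{collapse}
Suppose that $\bar F(u)>0$ for all $u$. There are $C,c>0$, depending only on $F,p,\alpha,\theta$, such that from any state the probability of visiting no pure state within $t$ steps is at most $Ce^{-ct}$.
\end{theorem}

Waiting for a superior mutant does not prove this, because the residents may have arbitrarily large payoffs. We use instead mutants that die at once but disturb the residents.

\begin{proof}
It suffices to show that from any non-pure state the number of strategies falls below its initial value within a bounded number of steps, with probability bounded below. Applying this at most $K$ times reaches a pure state, and the Markov property then gives the exponential tail.

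Fix $B>0$ with $F([-B,B])>0$, and call a payoff \emph{tame} if it lies in $[-B,B]$. A step draws at most $4K^2$ payoffs. At a bounded cost in probability we may thus prescribe which strategies mutate, and confine each new payoff to one of finitely many fixed sets of positive mass. Constants in $O(\cdot)$ depend only on $\alpha,\theta,B$. We choose $\varepsilon$ small, and then $L$, $H$, $L'$ large, in this order.

If $h_i-\bar h\le-1$ for some $i$, a step without mutation removes $i$. Otherwise call the state \emph{balanced}. Since $\sum n_i(h_i-\bar h)=0$, a balanced state satisfies
\begin{equation}\label{bal}
|h_i-\bar h|\le1/\theta\quad\text{for all }i.
\end{equation}
We may assume that the state is balanced.

Suppose that every strategy $l$ produces a mutant $l'$. Let $c_j=\sum_ln_lJ_{jl'}$, let $f_l$ be the fitness of $l'$, and let $\bar c,\bar f$ be their averages under $n$. With $h_j,\bar h$ evaluated before mutation, the weights are
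\begin{align}
w_j&=1+\alpha(1-\alpha)\bar h+(1-\alpha)(h_j-\bar h)+\alpha c_j-\alpha(1-\alpha)\bar c-\alpha\bar f,\label{wres}\\
w_{l'}&=1-(1-\alpha)^2\bar h+f_l-\alpha(1-\alpha)\bar c-\alpha\bar f.\label{wmut}
\end{align}
Put $S=\max_{i,k,j}|J_{ij}-J_{kj}|$, the maximum being over residents.

\emph{Case 1: $|\bar h|\le H$.} Let all strategies mutate. Give one mutant a row of payoffs all exceeding $L'$, and let the other new payoffs be tame. Then $\bar f\ge\theta L'-B$. For $L'$ large every weight except that of the chosen mutant is negative, so the next state is pure.

\emph{Case 2: $\bar h<-H$.} Let all strategies mutate, with tame payoffs. By \eqref{bal} and \eqref{wres} all residents die. The number of strategies has not increased, and now $|\bar h|\le B\le H$. The new state is pure, unbalanced, or covered by Case 1.

\emph{Case 3: $\bar h>H$ and $S\le\varepsilon\bar h$.} Let $h_*$ be the initial mean fitness. Take one resident row $y_j=J_{1j}$ and put $G(n)=\sum y_jn_j$ and $\Gamma=\max y_j-\min y_j$. For any frequency vector on the residents, every fitness is within $S$ of $G$. In particular $G(n)\ge h_*/2$ initially.

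Let $k$ minimise $y_k$, and let only $k$ mutate, with tame payoffs. The mutant has frequency $x=\alpha n_k\in[\alpha\theta,\alpha]$. The relative frequencies of the residents become $\tilde n_j=(n_j-x\delta_{jk})/(1-x)$. Since $G(n)-y_k\ge\theta\Gamma$ and $n_k\le1-\theta$,
\[
G(\tilde n)\ge G(n)+\alpha\theta^2\Gamma,\qquad \tilde n_k\le(1-\alpha\theta)n_k.
\]
The mutant has weight $-(1-x)^2G(\tilde n)+O(1+S)<0$. Every resident has weight
\[
x(1-x)G(\tilde n)+O(1+S)=x(1-x)G(\tilde n)\,(1+O(\eta)),\qquad \eta=\varepsilon+1/H.
\]
Selection therefore gives $n'_j=\tilde n_j(1+O(\eta))$, and so $G(n')=G(\tilde n)+O(\eta)\Gamma$. For small $\eta$ we obtain $G(n')\ge G(n)\ge h_*/2$ and $n'_k\le(1-\alpha\theta/2)n_k$. The step can be repeated until a resident is removed, which takes a bounded number of steps.

\emph{Case 4: $\bar h>H$ and $S>\varepsilon\bar h$.} Choose $i,k,j$ such that $y_m=J_{im}-J_{km}$ satisfies $|y_j|=S$. Let all strategies mutate, with new payoffs in $[-L,L]$. For $H$ large, \eqref{wres} and \eqref{wmut} give $0<w_m\le\bar h$ for residents and negative weights for mutants. Unless a resident is removed, the next state has
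\[
h'_i-h'_k=\frac{X}{\sum_mn_mw_m},\qquad X=\sum_my_mn_mw_m.
\]
By \eqref{bal} that state is unbalanced if $|X|>2\bar h/\theta$.

Fix one mutant $l'$ and fix tame values for all new payoffs except $J_{jl'}$. By \eqref{wres}, $X$ is affine in $J_{jl'}$, with slope of modulus
\[
\alpha n_jn_l\Big|y_j-(1-\alpha)\sum_mn_my_m\Big|\ge\alpha^2\theta^2S.
\]
The values of $J_{jl'}$ with $|X|\le2\bar h/\theta$ thus form an interval of length at most $\ell=4/(\varepsilon\alpha^2\theta^3)$. Choose $L$ with $F((B+\ell,L])>0$. The interval misses at least one of $[-B,B]$ and $(B+\ell,L]$. With probability bounded below, either a resident is removed or the next state is unbalanced. In the latter event one further step removes a resident.
\end{proof}

\subsection*{The reduced process}

Let a pure state of level $u$ produce a mutant, labelled 2. Put
\[
\rho=\frac{\alpha}{1-\alpha}<1,\qquad Y=J_{21}-\rho J_{12},\qquad Z=Y+\rho J_{22}.
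\]
After selection the mutant has frequency $\alpha[1+(1-\alpha)^2(Z-u)]$, truncated to $[0,1]$. Hence the probabilities that a step produces a surviving mutant, and that it produces a \emph{sweep} in which only the mutant survives, are respectively
\begin{equation}\label{qs}
q(u)=p\,\PP(Z\ge u-\kappa),\qquad s(u)=p\,\PP(Z>u+\kappa'),
\end{equation}
where $\kappa=\frac{\alpha-\theta}{\alpha(1-\alpha)^2}$ and $\kappa'=\frac{1-\alpha-\theta}{\alpha(1-\alpha)^2}$.

A new \emph{epoch} begins whenever a strategy becomes the sole active one for the first time. Let $U_k$ be the level of the $k$th epoch and $D_k$ its duration. The law of $(D_k,U_{k+1})$ given the past depends only on $U_k$. Thus \emph{the epochs form a Markov renewal process on the real line}. Let $Q(u,dv)$ be the transition kernel of $U_k$.

An epoch consists of independent trials, each running from the pure state until the state is next pure. With probability $1-q(u)$ a trial is a single \emph{idle} step, in which no mutant survives. Otherwise it is a \emph{burst}. By Theorem \ref{collapse} the length of a burst has a uniform exponential tail. Let $\chi(u)$ be the probability that a trial ends the epoch, so that $s\le\chi\le q$. Then
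\begin{equation}\label{kernel}
p\,\PP(Y+\rho v>u+\kappa')F(dv)\le\chi(u)Q(u,dv)\le\big[p\,\PP(Y+\rho v\ge u-\kappa)+Cq(u)\big]F(dv).
\end{equation}
The lower bound counts sweeps. For the upper bound, the winner is either the first mutant of the burst or is born later in it. Each later step draws at most $K$ self-payoffs, independently of the past, and the mean number of such steps per trial is at most $Cq(u)$.

Finally, a \emph{restart} is a step from a pure state of level $u$ that produces a mutant with $|J_{22}|\le B$ and $Y>u+\kappa'+\rho B$. It is a sweep. Since $J_{22}$ and $Y$ are independent, the new level has law $\nu=F(\,\cdot\mid[-B,B])$ and is independent of the past. Restarts therefore cut the sequence of epochs into independent, identically distributed \emph{cycles}. Let $T$ be the time of the first restart, and number the epochs before it $0,\dots,N-1$. We write $\PP_u$ when the initial level is $u$, and $\PP$ when it has law $\nu$.

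\section{Duration of the quiescent epochs}

In this section and the next, $F$ is symmetric about zero and belongs to one of two classes.
\begin{itemize}
\item[(W)] $-\ln\bar F(u)\sim(u/\sigma)^\beta$ for some $\beta,\sigma>0$. This includes Gaussian ($\beta=2$), exponential ($\beta=1$) and stretched exponential tails.
\item[(P)] $\bar F$ is regularly varying with index $-a<0$, that is, $\bar F(xu)/\bar F(u)\to x^{-a}$ for all $x>0$. Here we put $\lambda=\rho^a$.
\end{itemize}
Define
\begin{equation}\label{gamma}
\gamma=\begin{cases}
\big(1+2\rho^{\beta/(\beta-1)}\big)^{\beta-1}&\text{in (W) with }\beta>1,\\
1&\text{in (W) with }\beta\le1,\\
\text{the root in $(0,1)$ of }\psi(g):=\dfrac{\lambda^{1-g}}{(1+2\lambda)(1-g)}=1&\text{in (P).}
\end{cases}
\end{equation}
The root is unique because $\psi$ increases from $\psi(0)<1$ to infinity.

\begin{theorem}\label{main}
From any initial state, the fraction of the first $n$ epochs that last $t$ steps converges almost surely, as $n\to\infty$, to a probability $P(t)$ that does not depend on that state. As $t\to\infty$,
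\[
P(t)=t^{-1-\gamma+o(1)},\qquad \PP(T=t)=t^{-1-\gamma+o(1)}.
\]
\end{theorem}

\subsection*{Escape rates and the distribution of levels}

In (W) we measure payoffs in units of $\sigma$. This only rescales $\kappa,\kappa',B$ in the description of the reduced process. In (P) we use the following standard facts \cite{BGT,Fel}. The limit defining regular variation is locally uniform, and $\bar F(u)=u^{-a+o(1)}$. For independent $J_i$ with law $F$ and $0<g<1$,
\begin{equation}\label{rv}
\PP\Big(\sum_{i=1}^k b_iJ_i>u\Big)\sim\sum_{i=1}^k|b_i|^a\,\bar F(u),\qquad
\int_{(u,\infty)}v^{ag}F(dv)\sim\frac{u^{ag}\bar F(u)}{1-g}.
\end{equation}
Define the \emph{depth} of a level by $\tau(u)=\exp(\max(u,0)^\beta/\gamma)$ in (W), and $\tau(u)=\max(u,1)^a$ in (P).

\begin{lemma}\label{rates}
As $u\to\infty$, each of $q,\chi,s$ is $\tau(u)^{-1+o(1)}$. In (P) each is asymptotic to $p(1+2\lambda)\bar F(u)$. In (W) with $\beta>1$ there is $\omega_0<1$ such that a sweep to a depth at most $\tau(u)^{\omega_0}$ has probability $\tau(u)^{-1+o(1)}$.
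\end{lemma}

\begin{proof}
Case (P) follows from \eqref{qs} and \eqref{rv}. In (W) we have $\EE\exp(\zeta|J|^\beta)<\infty$ for every $\zeta<1$, and
\[
|Z|^\beta\le\gamma\big(|J_{21}|^\beta+|J_{12}|^\beta+|J_{22}|^\beta\big).
\]
This is H\"older's inequality for $\beta>1$ and subadditivity for $\beta\le1$. Markov's inequality gives the upper bound on $q$. For $\beta\le1$, symmetry gives $s(u)\ge\frac p2\bar F(u+\kappa')$, which is the lower bound.

For $\beta>1$ put $b_0=(1+2\rho^{\beta/(\beta-1)})^{-1}$ and $b_1=\rho^{1/(\beta-1)}b_0<1$. Then $b_0+2\rho b_1=1$ and $b_0^\beta+2b_1^\beta=1/\gamma$. Fix $b_2\in(b_1,1)$ and let $u'=u+\kappa'$. The event
\[
J_{21}>b_0u',\qquad -J_{12}>b_1u',\qquad b_1u'<J_{22}\le b_2u
\]
forces a sweep and has probability $\tau(u)^{-1+o(1)}$. Take $\omega_0=b_2^\beta$.
\end{proof}

Fix any $g\in(0,\gamma)$, with $g>1$ if $\gamma>1$. Put $V=\tau^g$, and note that $\int V\,dF<\infty$.

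\begin{lemma}\label{drift}
There is $\vartheta<1$ such that $\EE_u[V(U_k);\,k<N]\le C\vartheta^kV(u)$ for all $u$ and $k$.
\end{lemma}

\begin{proof}
By \eqref{kernel} and Lemma \ref{rates},
\[
QV(u)\le\frac{p\,I(u)}{\chi(u)}+\tau(u)^{o(1)},\qquad I(u)=\EE[V(J_{22});\,Z\ge u-\kappa].
\]
We first show that $\limsup_{u\to\infty}QV(u)/V(u)<1$.

In (W) with $\beta>1$, $I$ is bounded, so $QV\le\tau^{1+o(1)}=o(V)$.

In (W) with $\beta\le1$, choose $\zeta$ with $1-g<\zeta<\min\{1,(1-g)\rho^{-\beta}\}$. Subadditivity gives, for $u>\kappa$,
\[
I(u)\le e^{-\zeta(u-\kappa)^\beta}\,\EE\exp\big(\zeta|J_{21}|^\beta+\zeta\rho^\beta|J_{12}|^\beta+(g+\zeta\rho^\beta)|J_{22}|^\beta\big).
\]
The expectation is finite, so $QV\le\tau^{1-\zeta+o(1)}=o(V)$.

In (P), split $I$ at $\rho J_{22}=(1-\varepsilon)u$. The lower part requires $Y\ge\varepsilon u-\kappa$ and is $O(\bar F(u))$ by independence. By \eqref{rv} the upper part is at most
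\[
(1+o(1))(1-\varepsilon)^{-a(1-g)}\frac{\lambda^{1-g}}{1-g}V(u)\bar F(u).
\]
Letting $\varepsilon\to0$ gives $\limsup QV/V\le\psi(g)<1$.

Thus $QV\le\vartheta_0V$ above some level $u_1$, with $\vartheta_0<1$. For $u\le u_1$ we have $\chi(u)\ge s(u_1)$, so $QV(u)\le C_1$. For these $u$ the first step is also a restart with probability at least some $r_1>0$. Let $Q^\circ$ be $Q$ with restarts removed, and let $A=2C_1/r_1$. Since $V\ge1$,
\[
Q^\circ(V+A)\le\vartheta(V+A),\qquad\vartheta=\max\Big\{\frac{\vartheta_0+A}{1+A},\,1-\frac{r_1}2\Big\}.
\]
Iterating this inequality proves the lemma.
\end{proof}

In particular $N$ has an exponential tail. Let $M=\max_{k<N}\tau(U_k)$, and let $\mu(\cdot)=\EE\,\#\{k<N:U_k\in\cdot\}$, a finite measure. Summing Lemma \ref{drift} over $k$ gives
\begin{equation}\label{upper}
\PP_u(M>x)\le C(\tau(u)/x)^g,\qquad \mu\{\tau>x\}\le Cx^{-g}.
\end{equation}

\begin{lemma}\label{depth}
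Both $\mu\{\tau>x\}$ and $\PP(M>x)$ are $x^{-\gamma+o(1)}$.
\end{lemma}

\begin{proof}
The upper bounds follow from \eqref{upper} as $g\uparrow\gamma$. For every $r>1$, H\"older's inequality gives $\mu\{\tau>x\}\le\EE[N;M>x]\le C_r\PP(M>x)^{1-1/r}$. It remains to bound $\mu$ from below.

Put $m(v)=p\int_{u\le v}\mu(du)/\chi(u)$, which is finite, and positive for $v\ge B$. A sweep to a level $v>B$ is not a restart. For any $\rho'\in(0,\rho)$, integrating \eqref{kernel} over $u\le\rho'v$ therefore gives
\begin{equation}\label{feed}
\mu(dv)\ge(1-o(1))\,m(\rho'v)F(dv),\qquad v\to\infty.
\end{equation}
This settles (W), where $\bar F=\tau^{-\gamma+o(1)}$.

In (P), fix $0<\xi<a(1-\gamma)$. Since $\psi(1-\xi/a)>1$, we can choose $\rho'<\rho$ and $A>1$ with
\begin{equation}\label{gain}
\frac{a\,(\rho')^\xi(1-A^{-\xi})}{\xi(1+2\lambda)}>1.
\end{equation}
By \eqref{feed} and Lemma \ref{rates},
\[
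m(v)\ge\frac{1-o(1)}{1+2\lambda}\int_{(v/A,v]}m(\rho'w)\frac{F(dw)}{\bar F(w)}.
\]
The measures $F(v\,dx)/\bar F(v)$ converge weakly to $ax^{-a-1}dx$ on $[1/A,1]$. Hence
\[
\int_{(v/A,v]}w^\xi\frac{F(dw)}{\bar F(w)}\sim\frac a\xi(1-A^{-\xi})v^\xi.
\]
By \eqref{gain} there is $v_0\ge AB/\rho'$ with the following property, for every $v\ge v_0$ and $c>0$. If $m(w)\ge cw^\xi$ on $[\rho'v/A,\rho'v]$, then $m(v)\ge cv^\xi$. Choose $c$ so that the bound holds on $[\rho'v_0/A,v_0]$. By induction it holds up to $v_0/(\rho')^k$ for every $k$. Now \eqref{feed} gives $\mu((v,\infty))\ge v^{\xi-a+o(1)}$, and we let $\xi\uparrow a(1-\gamma)$.
\end{proof}

\subsection*{Derivation of the lifetime law}

Each burst is preceded by a run of idle steps, possibly empty. Idle steps do not change the state. Conditionally on the whole sequence of bursts, the runs are therefore independent, and a run at level $u$ has length $j\ge0$ with probability
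\begin{equation}\label{geom}
q(u)(1-q(u))^j.
\end{equation}
Let $T_x$ be the total duration of the epochs $k<N$ with $\tau(U_k)\le x$.

\begin{lemma}\label{shallow}
For $0<\eta<1$ and $r\ge1$ we have $\PP_u(T_{t^{1-\eta}}>t/4)\le C_{\eta,r}V(u)t^{-r}$.
\end{lemma}

\begin{proof}
Let $R$ be the number of steps spent in bursts up to time $T$. An epoch of level $v$ contains a $j$th burst with probability $(1-\chi(v)/q(v))^{j-1}$, and that burst has uniformly bounded moments. By Minkowski's inequality the time it spends in bursts has $L^r$ norm at most $C_rq(v)/\chi(v)$. By Lemma \ref{rates} this is at most $C_r'V(v)^{1/r}$. Minkowski's inequality over epochs and Lemma \ref{drift} now give
\begin{equation}\label{moments}
\EE_uR^r\le C_rV(u)\quad\text{for every }r\ge1.
\end{equation}
We may therefore restrict to $R\le t^{\eta/3}$. For large $t$, all levels of depth at most $t^{1-\eta}$ have $q\ge t^{-1+2\eta/3}$. By \eqref{geom}, the conditional probability that some run at such a level exceeds $t^{1-\eta/2}$ is at most $t^{\eta/3}\exp(-t^{\eta/6})$. Otherwise $T_{t^{1-\eta}}\le t^{\eta/3}(1+t^{1-\eta/2})\le t/4$.
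\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{collapse} and Lemma \ref{drift} a restart occurs almost surely from any state. The strong law for cycles gives the limit
\[
P(t)=\frac1{\EE N}\int\PP_u(D_0=t)\,\mu(du).
\]

\emph{Upper bounds.} Condition on the bursts and on all runs except one at the deepest level. By \eqref{geom} and Lemmas \ref{rates} and \ref{depth},
\[
\PP(T=t,\,M>t^{1-\eta})\le t^{-(1-\eta)(1+\gamma)+o(1)}.
\]
By Lemma \ref{shallow}, $\PP(T=t,M\le t^{1-\eta})$ is smaller than any power of $t$. Similarly $\PP_u(D_0=t)\le q(u)$, so depths above $t^{1-\eta}$ contribute at most $t^{-(1-\eta)(1+\gamma)+o(1)}$ to $P(t)$. The other depths contribute at most $\EE[N;T_{t^{1-\eta}}\ge t]$, which is negligible by the Cauchy--Schwarz inequality. Let $\eta\to0$.

\emph{Lower bounds.} Fix a small $\varepsilon>0$ and let $W=\{u:t^{1+\varepsilon}<\tau(u)\le t^{1+2\varepsilon}\}$. Uniformly on $W$ we have $(1-q)^t\to1$ and $s\ge t^{-1-2\varepsilon+o(1)}$. Also $\mu(W)=t^{-\gamma(1+\varepsilon)+o(1)}$ by Lemma \ref{depth}. Since $\PP_u(D_0=t)\ge(1-q(u))^{t-1}s(u)$, the bound for $P(t)$ follows as $\varepsilon\to0$. For $T$ we need two claims.

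(i) \emph{With probability at least $t^{-\gamma-O(\varepsilon)}$, the first cycle reaches a pure state with level in $W$ by time $t/2$.} In (W) a sweep at the first step achieves this, with probability $(1-o(1))pF(W)=t^{-\gamma(1+\varepsilon)+o(1)}$. In (P), Lemmas \ref{depth} and \ref{shallow} give
\[
\PP(t^{1-2\varepsilon}<M\le t^{1-\varepsilon},\ T\le t/4)\ge t^{-\gamma}
\]
for large $t$. With at least this probability the cycle reaches a depth in $(t^{1-2\varepsilon},t^{1-\varepsilon}]$ by time $t/4$. Apply the Markov property at the first such time. For each $j<t^{1-3\varepsilon}$, the probability of $j$ idle steps followed by a sweep into $W$ is $(1-o(1))pF(W)=t^{-1-\varepsilon+o(1)}$. The sum over $j$ is $t^{-4\varepsilon+o(1)}$, which proves (i).

(ii) \emph{Uniformly for $u\in W$, $\PP_u(\text{the first step is a sweep and }T\le1+t/4)\ge t^{-1-O(\varepsilon)}$.} In (P), and in (W) with $\beta\le1$, an immediate restart has probability at least $c\bar F(u+\kappa'+\rho B)=\tau(u)^{-1+o(1)}$. For $\beta>1$ use the sweep of Lemma \ref{rates}. For small $\varepsilon$ it leads to a level $v$ of depth at most $t^{1-2\eta}$, for some fixed $\eta>0$. Then \eqref{upper} and Lemma \ref{shallow} give, uniformly in $v$,
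\[
\PP_v(T>t/4)\le\PP_v(M>t^{1-\eta})+\PP_v(T_{t^{1-\eta}}>t/4)\to0.
\]

Between the first arrival in (i) and the sweep in (ii), insert the number of idle steps that makes $T=t$. The resulting events are disjoint, and the insertion costs a factor $1-o(1)$. Hence $\PP(T=t)\ge t^{-1-\gamma-O(\varepsilon)}$.
\end{proof}

By \eqref{moments}, a cycle conditioned to last at least $t$ steps spends fewer than $t^\varepsilon$ of them in bursts, with probability tending to one. Long epochs are thus truly quiescent.

The three cases of \eqref{gamma} reflect three mechanisms. With light tails, the three payoffs of a mutant share the task of overturning the resident, which shortens the epochs. With exponential or stretched exponential tails, overturning a resident is as improbable as creating it, and the law is inverse-square. With power-law tails, a mutant can win through its self-payoff alone and so produce a deeper trap. The equation $\psi(\gamma)=1$ is the moment condition for this multiplicative cascade, of the kind familiar from \cite{Gol}.

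\section{An exact tangent map}

Put $x_t=\PP(T>t)$, so that $x_0=1$. This sequence decreases strictly to zero, because any number of idle steps can be followed by a restart. Let $I_t=(x_t,x_{t-1}]$. Following \cite{GW}, let $\Phi$ be the increasing affine map of $I_t$ onto $I_{t-1}$ for $t\ge2$, and of $I_1$ onto $(0,1]$, with $\Phi(0)=0$. Then $\Phi$ has two continuous increasing branches. An iteration that starts in $I_1$ is a \emph{re-injection}.

\begin{theorem}\label{map}
Under $\PP$, the sequence of restart times of the replicator model has the same law as the sequence of re-injection times of $\Phi$ from a uniformly distributed point. Moreover
\[
\Phi(x)=x+x^{z+o(1)}\quad(x\downarrow0),\qquad z=1+1/\gamma.
\]
\end{theorem}

\begin{proof}
A uniform point lies in $I_t$ with probability $\PP(T=t)$. It is then first re-injected at iteration $t$, and $\Phi^t$ maps $I_t$ affinely onto $(0,1]$. Its new position is uniform and independent of $t$, which proves the first statement. For $x\in I_t$ with $t\ge2$, the displacement $\Phi(x)-x$ lies between $\PP(T=t)$ and $\PP(T=t-1)$. By Theorem \ref{main} it is $t^{-1-\gamma+o(1)}$, while $x=t^{-\gamma+o(1)}$.
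\end{proof}

The construction applies to renewal processes in general. What the model supplies is the renewal structure and the order of tangency. For exponential and stretched exponential tails the order is $z=2$, that of the ordinary tangent bifurcation, for all $p,\alpha,\theta$. For Gaussian payoffs $\gamma=1+2\rho^2$, which is $1+2/9801$ at $\alpha=0.01$. In every case \eqref{gamma} gives $z\to2$ as $\alpha\to0$.

We record two macroscopic consequences. Let $\mathcal N(t)$ be the number of epochs completed by time $t$. To describe the occupancy signal, give each epoch an independent fair sign, and let $\phi_t$ be the sign at time $t$. Define the spectrum per epoch by
\[
\mathcal S(f)=\lim_{n\to\infty}\frac1n\,\EE_{\rm signs}\Big|\sum_{0\le t<D_0+\dots+D_{n-1}}\phi_te^{ift}\Big|^2 .
\]

\begin{corollary}
The following hold almost surely.
\begin{enumerate}
\item[(a)] If $\gamma>1$, then $\mathcal N(t)/t$ tends to a positive constant. If $\gamma\le1$, then $\mathcal N(t)=t^{\gamma+o(1)}$.
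\item[(b)] If $\beta\le1$ and $\bar F(u)\exp((u/\sigma)^\beta)$ stays between two positive constants for $u\ge0$, then $\mathcal N(t)/t\to0$.
\item[(c)] If $\gamma<2$, then $\mathcal S(f)=f^{-(2-\gamma)+o(1)}$ as $f\downarrow0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Since $\EE N<\infty$ it suffices to count cycles, whose lengths we denote by $T^{(i)}$. If $\gamma>1$ then $\EE T<\infty$ and the strong law applies. If $\gamma\le1$ and $g<\gamma$, then $(\sum_{i\le n}T^{(i)})^g\le\sum_{i\le n}(T^{(i)})^g=O(n)$. On the other hand,
\[
\PP\big(\max_{i\le n}T^{(i)}\le n^{1/\gamma-\varepsilon}\big)\le\exp(-n^{\varepsilon\gamma+o(1)}),
\]
which is summable. So $n$ cycles take $n^{1/\gamma+o(1)}$ steps.

(b) Conditioning on $J_{12},J_{22}$ and using subadditivity gives
\[
q(u)\le Ce^{-u^\beta}\big(\EE e^{\rho^\beta|J|^\beta}\big)^2\le C'e^{-u^\beta}.
\]
By \eqref{feed}, $\int_{u>v}\mu(du)/q(u)\ge ce^{v^\beta}\bar F(v)\ge c'$ for all large $v$. The integral therefore diverges, and $\EE T\ge\int\mu(du)/q(u)=\infty$.

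(c) The signs cancel cross terms between epochs, so $\mathcal S(f)=\sum_tP(t)\sin^2(ft/2)/\sin^2(f/2)$. Apply Theorem \ref{main}, using $\sin^2(ft/2)\le\min(1,f^2t^2)$ for the upper bound and the terms $1/f\le t\le2/f$ for the lower bound.
\end{proof}

Among tails $\exp(-u^\beta)$, the pace of evolution thus slows to zero precisely when $\beta\le1$. In that range the spectral exponent is exactly one.

\section{Bounded payoffs}

The simulations in \cite{PGJ} include payoffs uniform on $[-1,1]$. For this law, states with a strongly occupied strategy cannot have power-law lifetimes at fixed parameters. An inverse-square law appears when the mutated fraction is small.

\begin{proposition}
Let $F$ be uniform on $[-1,1]$.
\begin{enumerate}
\item[(a)] The time until either all initial strategies are extinct or all frequencies are below $\theta/\alpha$ has an exponential tail, uniformly in the initial state.
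\item[(b)] Start from one strategy, with level drawn from $F$. Let $\delta=1/\ln(1/\alpha)$, and let $\Theta$ be the first time its frequency is below $1-\delta$. If $\alpha\to0$ with $p$ fixed and $\theta<\alpha$, then for $t\ge1/\ln3$
\[
\PP\big(\Theta>t\ln(1/\alpha)\big)\to\tfrac12\big(e^{1/t}-1\big).
\]
The limiting density is $e^{1/t}/(2t^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let only one strategy mutate, with $n_i\ge\theta/\alpha$. Give the mutant a row of payoffs above $1-\theta/2$, and give all residents negative payoffs against it. While its frequency is $x\ge\theta$, its fitness is at least $1-\theta/2$ and all others are at most $1-\theta$. Its weight lies in $[1,3]$. In the absence of further mutations, each step therefore multiplies $x/(1-x)$ by at least $1+\theta/6$. The mutant is alone after a bounded number of steps. This event has probability bounded below, and the Markov property gives (a).

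(b) Fix the level $u<1$, and let $y_t$ be the total frequency of all strategies other than the founder. Before time $\Theta$, such a strategy $j$ has weight $1+J_{j1}-u+O(\delta)$, and the normalising factors are $1+O(\delta)$. Hence $y_{t+1}\le(2-u+O(\delta))(y_t+\alpha)$, and
\[
\Theta\ge(1-o(1))\frac{\ln(1/\alpha)}{\ln(2-u)}.
\]
Conversely, fix $0<\eta<1-u$. After a geometric time of mean $2/(p\eta)$ the founder produces a mutant with $J_{j1}>1-\eta$. If this happens before $\Theta$, the mutant starts with frequency at least $\alpha(1-\delta)$. Until $\Theta$ it grows by a factor of at least $2-u-\eta-O(\delta)$ per step, including its own losses to mutation. It is thus never removed, and it exceeds $\delta$ within $(1+o(1))\ln(1/\alpha)/\ln(2-u-\eta)$ steps unless $\Theta$ comes first. So $\Theta/\ln(1/\alpha)\to1/\ln(2-u)$ in probability. Averaging over $u$ gives (b).
\end{proof}

\section{Discussion and Conclusion}

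For unbounded payoffs and infinitely many strategies, the collapse of degrees of freedom proposed in \cite{DJPR17} holds exactly in the replicator model. The surviving variable is the self-payoff of the resident. In the classes (W) and (P) the resulting map is tangent to the identity for all admissible parameters. Its order depends only on the payoff tail and on $\alpha$, and it fixes the lifetime law and the spectrum.

The mechanism differs from the mean-field one. A map tuned slightly away from tangency has a longest passage time through its bottleneck. Here epochs of every length arise from the random payoffs, which the mean-field reduction replaces by constants. Accordingly, the coordinate of $\Phi$ measures the time left before the next restart, and is not the frequency of a strategy.

The results have limits. They are asymptotic, and the constants in Theorem \ref{collapse} are very poor for small $\theta$, so states with several strategies may dominate runs of moderate length. That theorem also relies on the discrete replicator update. For bounded payoffs we have obtained the inverse-square law only for the first epoch. We have proved nothing about the Tangled Nature model, where self-interactions vanish and long-lived states need several types. Finding a regeneration structure for that model remains open.

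\end{document}
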